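\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Bilateral Hardy-type Inequalities in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an interval, the optimal constant in a two-weight Hardy-type inequality is equivalent to a supremum over subintervals. We prove that for $1<p<q<\infty$ this criterion holds in dimension two, once subintervals are replaced by level sets of the Green function of the weighted $p$-Laplacian. The ratio of the upper and lower bounds depends only on $p$, $q$ and the topology, and on neither weight. Zero boundary values are treated on surfaces and on networks drawn on a surface, and zero mean on such networks. A topological argument takes the place of Harnack's inequality. The restriction on the dimension cannot be dropped: for every $p\ne2$ the criterion fails on non-planar networks when $q$ is close to $p$.
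\end{abstract}

\noindent{\it Key words and phrases.} Hardy-type inequality, two weights, $p$-Green function, planar network, isoperimetric constant, mean zero.

\bigskip

The inequality $\|f\|_{L^q(\mu)}\le A\|\nabla f\|_{L^p(\nu)}$ is well understood on an interval. The basic criterion is Muckenhoupt's \cite{Mu}, and functions vanishing at both ends are treated in \cite{OK}. Chen \cite{Ch} sharpened that result by means of a two-point isoperimetric constant $B_*$, and added the case of mean zero.

In higher dimensions Maz'ya's criterion \cite{Ma} holds for all weights, but it requires the capacity of every compact set. For $q>p$, a family of sets with finitely many parameters is known to suffice in three situations:
\begin{itemize}
\item when $\nu$ is Lebesgue measure (Adams \cite{Ad}; see also \cite{AH,Ma}), or is doubling and supports a Poincar\'e inequality (see \cite{Mk});
\item on trees (Arcozzi, Rochberg and Sawyer \cite{ARS});
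\item when $p=2$, where Carron \cite{Ca} characterized the Sobolev inequality on a manifold by the level sets of the Green function.
\end{itemize}
These results rest on regularity of the weight, on the absence of cycles, and on linearity, respectively. To my knowledge no such criterion was known without one of these three.

This paper gives one in dimension two. Chen's constants are rewritten in terms of the Green function of the $p$-Laplacian. In that form they control the optimal constant, uniformly in both weights, for zero boundary values (Theorem \ref{T1}) and for zero mean (Theorem \ref{T2}). The third section shows that, for general networks and $p\ne2$, the statement is false (Theorem \ref{T3}).

\section{The case of zero boundary values}

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $\kappa=q/p$. The space $X$, with measure $\nu$ and grounded set $\partial$, is of one of two kinds.
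\begin{itemize}
\item A {\it network} is a finite connected graph whose edges are unit intervals. Here $\dd\nu=w\dd s$, where $w$ is a positive constant $w_e$ on each edge $e$. The set $\partial$ is nonempty and closed, with finitely many components. Subdividing and reparametrizing edges changes nothing.
\item A {\it surface} is a compact connected Riemannian surface with smooth boundary $\partial\neq\emptyset$. Here $\nu$ has a smooth positive density $w$. No bound on $w$ or on the metric enters the estimates.
\end{itemize}
In the first two sections $X$ lies in a closed connected surface $\Sigma$. A network is drawn on $\Sigma$ without crossings, and a surface is capped with discs. If $\partial$ has $b$ components, put
$$h=\dim H_1(\Sigma;\mathbb Z_2)+b-1,\qquad n=2h+3 .$$
Thus $h=0$ for a disc, and for a planar network grounded on a connected set. Grounded vertices on a common face can be merged into one.

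Test functions are Lipschitz, and $\E(f)=\int|\nabla f|^p\dd\nu$. Let $\mu$ be any Radon measure on $X\setminus\partial$. We study the optimal constant $A$ in
\begin{equation}\label{H}
\Big(\int |f|^q\dd\mu\Big)^{1/q}\le A\,\E(f)^{1/p},\qquad f|_\partial=0 .
\end{equation}

For $x\notin\partial$, the Green function $G_x:X\to[0,\infty]$ is continuous, vanishes on $\partial$, and satisfies
\begin{equation}\label{G}
\int|\nabla G_x|^{p-2}\,\nabla G_x\cdot\nabla\varphi\dd\nu=\varphi(x),\qquad \varphi|_\partial=0 .
\end{equation}
On a network it is the minimizer of $\E(f)/p-f(x)$. On a surface it exists and is $C^1$ away from $x$; see \cite{Se,Ho,Li}. In both cases $G_x\wedge t$ is Lipschitz for $t<G_x(x)$. By the maximum principle, $\{G_x>t\}$ is either empty or a connected set containing $x$. Taking truncations of $G_x$ for $\varphi$ gives
\begin{equation}\label{F}
\int_{\{s<G_x\le t\}}|\nabla G_x|^p\dd\nu\le t-s,\qquad 0\le s<t,
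\end{equation}
with equality when $t\le G_x(x)$. Our isoperimetric constant is
\begin{equation}\label{B}
B_*=\sup_{x\notin\partial,\ t>0}\ t^{1/p'}\,\mu\{G_x>t\}^{1/q}.
\end{equation}
The sets $\{G_x>t\}$ depend on neither $\mu$ nor $q$.

On an interval $[-M,N]$ grounded at both ends, let $\hat\nu$ have density $w^{-1/(p-1)}$. The sets $\{G_x>t\}$ are then the subintervals $(y,z)$, with
$$t^{1-p}=\hat\nu[-M,y]^{1-p}+\hat\nu[z,N]^{1-p}.$$
So \eqref{B} is exactly the constant $B_*$ of \cite[Section 1]{Ch}. In Euclidean space the sets are balls, and \eqref{B} becomes the condition of Adams.

The estimate of $A$ needs three lemmas. The first is Maz'ya's reduction to sets. Let
$$S=\sup\big\{\mu(K)/\E(u)^{\kappa}:\ K\text{ compact},\ 0\le u\le1,\ u|_K=1,\ u|_\partial=0\big\}.$$

\begin{lemma}\label{L1}
For $q\ge p$ we have $B_*\le A$ and $S^{1/q}\le A\le4S^{1/q}$.
\end{lemma}

\begin{proof}
The lower bounds follow by inserting $G_x\wedge t$ and $u$ in \eqref{H}. Next, let $f\ge0$ vanish on $\partial$, and let $e_k$ be the energy of $f$ on $\{2^{k-1}<f<2^k\}$. Truncating $f$ at these two levels gives $\mu\{f\ge2^k\}\le S\,2^{-(k-1)q}e_k^\kappa$. Hence
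$$\int f^q\dd\mu\le\sum_k2^{(k+1)q}\mu\{f\ge2^k\}\le4^qS\sum_ke_k^\kappa\le4^qS\,\E(f)^\kappa.\qedhere$$
\end{proof}

The second is Moser's logarithmic estimate \cite{Mo}, which holds for any weight.

\begin{lemma}\label{L2}
If $u\ge0$, $u|_\partial=0$ and $t<G_x(x)$, then
$$\int_{\{0<G_x<t\}}u^p\,|\nabla\log G_x|^p\dd\nu\le(p')^p\,\E(u).$$
\end{lemma}

\begin{proof}
Let $G=G_x+\varepsilon$ and $I=\int_{\{G_x<t\}}u^p|\nabla\log G|^p\dd\nu<\infty$. Apply \eqref{G} to $\varphi=u^p\big(G^{1-p}-(t+\varepsilon)^{1-p}\big)_+$, which vanishes at $x$. This gives
$$(p-1)I\le p\int_{\{G_x<t\}}u^{p-1}|\nabla\log G|^{p-1}|\nabla u|\dd\nu\le p\,I^{1/p'}\E(u)^{1/p}.$$
Now let $\varepsilon\downarrow0$.
\end{proof}

The dimension enters only through the third lemma. Its statement is a relative of the planar separator theorem \cite{LT}. Its proof adapts the filling argument in Gromov's overlap theorem \cite{Gr}.

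\begin{lemma}\label{L3}
Let $P\subset X$ consist of $b$ points, and let $\pi$ be a probability measure on $X$. Suppose $X$ is covered by relatively open sets $Z_\alpha$, and that every component of every $Z_\alpha$ meets $P$. Then there are $n=2h+3$ of these sets, not necessarily distinct, such that every component of the complement of their union has $\pi$-measure at most $1/2$.
\end{lemma}

\begin{proof}
Add to each $Z_\alpha$ the components of $\Sigma\setminus X$ whose closures meet it. The new sets form an open cover of $\Sigma$ with the same property, and their traces on $X$ are unchanged. So we may assume $X=\Sigma$.

Suppose the assertion is false. Then the complement of any union of at most $n$ members has a unique component of measure greater than $1/2$. Call it the {\it major component}. It shrinks when the union grows.

(a) Take a triangulation, with $P$ among its vertices, so fine that the closed star of each vertex $v$ lies in some member $Z_v$. Join $v$ to $P$ by a path $\rho_v$ in $Z_v$. We may assume that these paths run along the edges of a subdivision. All chains below are chains mod $2$ of that subdivision.

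For an edge $e=uv$ of the original triangulation, the chain $\ell_e=\rho_u+e+\rho_v$ is a cycle relative to $P$, and it lies in $Z_u\cup Z_v$. The space $H_1(\Sigma,P;\mathbb Z_2)$ has dimension $h$. Choose edges $e_1,\dots,e_r$, with $r\le h$, whose classes $[\ell_{e_i}]$ form a basis of the span of all the $[\ell_e]$. Let $W$ be the union of the members attached to their $2r$ endpoints.

(b) For each $e=uv$, write $[\ell_e]=\sum_ia_i(e)[\ell_{e_i}]$. Then
$$\ell_e+\sum_ia_i(e)\,\ell_{e_i}=\partial D_e$$
for a $2$-chain $D_e$, which we view as a union of closed triangles. It is unique up to replacing $D_e$ by $\Sigma+D_e$. The major component $H_e$ for $W\cup Z_u\cup Z_v$ is connected and misses $\partial D_e$. So we can choose $D_e$ disjoint from $H_e$.

(c) Let $T=uvw$ be a triangle of the original triangulation. Then $\sum_{e\subset T}\ell_e=\partial T$, and therefore $\sum_{e\subset T}a_i(e)=0$ for each $i$. Hence $T+\sum_{e\subset T}D_e$ is a $2$-cycle, so it equals $0$ or $\Sigma$. The major component for $W\cup Z_u\cup Z_v\cup Z_w$ lies in all three sets $H_e$ and misses $T$. The cycle is therefore $0$, that is, $T=\sum_{e\subset T}D_e$.

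Sum over all $T$. Each edge occurs twice, so $\Sigma=0$, a contradiction.
\end{proof}

We can now prove the first main result. For $q>p$, a nearly extremal set cannot be cut into small pieces at small cost; this is the principle behind concentration-compactness \cite{Ls}. If every Green function were small on most of that set, Lemmas \ref{L2} and \ref{L3} would produce such a cut.

\begin{theorem}\label{T1}
Let $1<p<q<\infty$, and let $X\subset\Sigma$ be a network or a surface. Then
$$B_*\le A\le C\,B_*,\qquad\text{where }\ C=10\,n\,\delta^{-2}e^{n/\delta},\quad \delta=\frac{q-p}{8pq}.$$
In particular, $C$ depends only on $p$, $q$ and $h$.
\end{theorem}

\begin{proof}
(a) {\it Reduction to $A<\infty$.} By monotone convergence we may assume that $\mu$ has compact support in $X\setminus\partial$. We may also assume $B_*<\infty$ and $\mu\neq0$.

Then $A<\infty$. On a network, or on a surface with $p>2$, this holds because the energy controls the supremum norm. On a surface with $p\le2$, Harnack's inequality on small circles gives $G_x\ge c\,\mathrm{cap}(D)^{-1/(p-1)}$ on small discs $D$ centred at $x$, locally uniformly in $x$ \cite{Se,Ho}. Hence $\mu(D)\le c'\,\mathrm{cap}(D)^{q/p}$. For $q>p$ this condition on discs implies $A<\infty$ by the classical trace theorem (\cite[\S7.2]{AH}, \cite[Chapters 1 and 11]{Ma}). Here $c$ and $c'$ depend on $w$ and on the metric, but only the finiteness of $A$ is used.

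(b) {\it Normalization.} Choose $K$ and $u$ as in the definition of $S$, with $\mu(K)\ge(1-\delta)S\,\E(u)^\kappa$. Multiplying $\mu$ and $\nu$ by constants does not change $A/B_*$. So we may assume
$$\mu(K)=\E(u)=1,\qquad S\le(1-\delta)^{-1}.$$
Since $\delta<1/8$, Lemma \ref{L1} gives $A<5$. Put
$$t=(\delta/2)^{p'},\qquad L=np'/\delta,\qquad \gamma=te^{-L}.$$
It is enough to find $x$ with $\mu\{G_x>\gamma\}>\delta/n$, because then
$$B_*\ge\gamma^{1/p'}(\delta/n)^{1/q}\ge\frac{\delta^2}{2n}\,e^{-n/\delta}.$$
Suppose, on the contrary, that
\begin{equation}\label{small}
\mu\{G_x>\gamma\}\le\delta/n\qquad\text{for all }x\notin\partial .
\end{equation}

(c) {\it The cover.} Let $O$ be the union of the components of $\{u<\delta\}$ that meet $\partial$. Let $T_x=\{G_x>t\}$, with $T_x=\emptyset$ for $x\in\partial$.

We claim that $T_x$ meets $O$ whenever $x\notin O$. Let $\eta=u/\delta$ on $O$ and $\eta=1$ elsewhere. This function is Lipschitz, and $\E(\eta)\le\delta^{-p}$. If $G_x\le t$ on $O$, then \eqref{G}, H\"older's inequality and \eqref{F} give
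$$1=\eta(x)\le t^{1/p'}\,\E(\eta)^{1/p}\le1/2,$$
which is absurd.

Hence $Z_x=O\cup T_x$ contains $x$, and each of its components contains a component of $\partial$. Apply Lemma \ref{L3} to this cover, with $\pi=\mu|_K$ and with one point of $P$ in each component of $\partial$. We obtain points $x_1,\dots,x_n$.

(d) {\it The cut.} Put $\chi_i=1$ if $T_{x_i}$ is empty, and otherwise
$$\chi_i=\min\big\{1,\ L^{-1}\log^+(t/G_{x_i})\big\}.$$
Thus $\chi_i=0$ on $T_{x_i}$, and $\chi_i=1$ where $G_{x_i}\le\gamma$. By Lemma \ref{L2}, $\|u\nabla\chi_i\|_{L^p(\nu)}\le p'/L=\delta/n$. The function
$$v=\frac{(u-\delta)_+}{1-\delta}\,\chi_1\cdots\chi_n$$
therefore satisfies $\E(v)^{1/p}\le(1+\delta)/(1-\delta)$. It vanishes on every $Z_{x_i}$. By \eqref{small}, the compact set $K'=K\cap\{v=1\}$ has measure at least $1-\delta$.

Let $D_j$ be the components of $\{v>0\}$, and let $m_j=\mu(K'\cap D_j)$. The choice of the points $x_i$ gives $m_j\le1/2$. The definition of $S$ gives $m_j^{1/\kappa}\le(1-\delta)^{-1}\E(v1_{D_j})$. Consequently
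$$1-\delta\le\sum_jm_j\le2^{1/\kappa-1}\sum_jm_j^{1/\kappa}\le\frac{2^{1/\kappa-1}}{1-\delta}\Big(\frac{1+\delta}{1-\delta}\Big)^p .$$
Taking logarithms,
$$(1-p/q)\log2\le p\delta+\tfrac87(p+2)\delta\le\tfrac{31}{7}\,p\delta=\tfrac{31}{56}\,(1-p/q).$$
This is false, since $31/56<\log2$.
\end{proof}

Since $C$ does not depend on $X$, the theorem passes to infinite networks and noncompact surfaces by exhaustion, provided $h$ stays bounded. There $A$ is the supremum of the constants of the compact pieces. This covers, for instance, any simply connected domain with any smooth weight, however it degenerates at the boundary.

As in \cite[Section 1]{Ch}, the result extends to normed spaces. Let $\mathcal G$ be a family of nonnegative locally $\mu$-integrable functions, and put $\|f\|_{\mathbb B}=\sup_{g\in\mathcal G}\int|f|g\dd\mu$.

\begin{corollary}
Under the assumptions of Theorem \ref{T1}, the optimal constant in $\||f|^q\|_{\mathbb B}^{1/q}\le A_{\mathbb B}\,\E(f)^{1/p}$, $f|_\partial=0$, satisfies
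$$B_{\mathbb B*}\le A_{\mathbb B}\le C\,B_{\mathbb B*},\qquad B_{\mathbb B*}=\sup_{x,\,t}\ t^{1/p'}\,\|1_{\{G_x>t\}}\|_{\mathbb B}^{1/q}.$$
\end{corollary}

\begin{proof}
Apply the theorem to each measure $g\mu$, and take the supremum over $g$.
\end{proof}

The following classical example shows that $q>p$ is needed.

\begin{example}
For $q=p$, the ratio $A/B_*$ is unbounded on trees.
\end{example}

\begin{proof}
Take the binary tree of depth $k$, grounded at the root. Give weight $2^{-j}$ to the edges of generation $j$, and let $\mu$ be the uniform probability on the leaves. Testing with the depth function gives $A\ge k^{1/p'}$.

The function $G_x$ has slope $2^{j/(p-1)}$ on the $j$th edge of the path from the root to $x$, and is locally constant off that path. If it crosses the level $t$ on the $j$th edge, then $t\le c_p2^{j/(p-1)}$ and $\mu\{G_x>t\}\le2^{-j}$. So $B_*$ is bounded uniformly in $k$.
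\end{proof}

\section{The case of zero mean}

In this section $X\subset\Sigma$ is a network with no grounded set, and $\mu\ne0$ is a finite measure on $X$. We take $b=1$ in the definitions of $h$, $n$ and $C$. With $\pi=\mu/\mu(X)$, let $A^\circ$ be the optimal constant in
\begin{equation}\label{HM}
\Big(\int|f-\pi(f)|^q\dd\mu\Big)^{1/q}\le A^\circ\,\E(f)^{1/p}.
\end{equation}
For $x\ne y$, let $U_{xy}$ be the Green function with pole $x$ for $\partial=\{y\}$. Since $U_{xy}+U_{yx}$ is constant, each set $\{U_{xy}<s\}$ is either empty or a connected set containing $y$. Define
$$B^\circ_*=\sup_{x\ne y,\ s<t}(t-s)^{1/p'}\Big[\mu\{U_{xy}\le s\}^{\frac1{1-q}}+\mu\{U_{xy}\ge t\}^{\frac1{1-q}}\Big]^{\frac{1-q}q},$$
where the expression is $0$ if either measure vanishes. On an interval this is the constant $B_*$ of \cite[Section 2]{Ch}. Clearly
\begin{equation}\label{min}
2B^\circ_*\ge(t-s)^{1/p'}\big(\mu\{U_{xy}\le s\}\wedge\mu\{U_{xy}\ge t\}\big)^{1/q}.
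\end{equation}
Let $S^\circ$ be the supremum of $\big(\mu(K)\wedge\mu(F)\big)/\E(u)^\kappa$ over nonempty compact sets $K,F$ and functions $0\le u\le1$ with $u|_K=0$ and $u|_F=1$. It is finite because $X$ is a finite network.

\begin{lemma}\label{M1}
For $q\ge p$ we have $B^\circ_*\le A^\circ\le8(S^\circ)^{1/q}$.
\end{lemma}

\begin{proof}
For the first bound, insert $f=s\vee(U_{xy}\wedge t)$. Use \eqref{F} and, as in \cite{Ch}, the identity
$$\min_z\big(\alpha|z|^q+\beta|1-z|^q\big)=\big(\alpha^{1/(1-q)}+\beta^{1/(1-q)}\big)^{1-q}.$$
For the second, let $m$ be a median of $f$. The proof of Lemma \ref{L1}, applied to $(f-m)_+$ and $(f-m)_-$, gives $\|f-m\|_q\le4(S^\circ)^{1/q}\E(f)^{1/p}$. Finally, $\|f-\pi(f)\|_q\le2\|f-m\|_q$.
\end{proof}

The upper estimate does not follow directly from Theorem \ref{T1}, because grounding a single point can change the constant by an unbounded factor. We need three more lemmas. In them $q>p$ and $S^\circ\le2$, and all constants may depend on $p$, $q$ and $h$.

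\begin{lemma}\label{M2}
Let $0\le g\le1$ and $\E(g)\le4^p$. Suppose $g=1$ on a compact set $F$ with $\mu(F)\ge\theta>0$. Then some component $D$ of $\{g>0\}$ satisfies $\mu(F\cap D)\ge\theta'$, where
$$\theta'=\min\big\{\theta/2,\ (2^{-1}4^{-p}\theta)^{q/(q-p)}\big\}.$$
\end{lemma}

\begin{proof}
Let $m_j=\mu(F\cap D_j)$, where the $D_j$ are the components. We may assume that all $m_j\le\mu(F)/2$. The function $g1_{D_j}$ is $1$ on $F\cap D_j$ and $0$ on $F\setminus D_j$, so $m_j^{1/\kappa}\le2\E(g1_{D_j})$. Hence $\theta\le\sum_jm_j\le2\cdot4^p\max_jm_j^{1-1/\kappa}$.
\end{proof}

The next lemma is the main step. Either some $U_{xy}$ detects the given configuration, or one side of it can be cut in two.

\begin{lemma}\label{M3}
Let $K$ and $F$ be compact, with $K$ connected, $\mu(K)\ge\alpha>0$ and $\mu(F)\ge\theta>0$. Let $0\le u\le1$ satisfy $u|_K=0$, $u|_F=1$ and $\E(u)\le c\le2^p$. Then one of the following holds.
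\begin{itemize}
\item[(i)] $B^\circ_*\ge\beta(\alpha,\theta)$, where $\beta(\alpha,\theta)>0$ does not depend on $c$.
\item[(ii)] There are $v_1,v_2$ with values in $[0,1]$, vanishing on $K$, such that $v_1v_2=0$,
$$\E(v_1)+\E(v_2)\le C_0c,\qquad\mu\big(F\cap\{v_i=1\}\big)\ge\theta'/5\quad(i=1,2).$$
The constant $C_0$ does not depend on $\alpha$, $\theta$ or $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g=(2u-1)_+$. By Lemma \ref{M2}, $\{g>0\}$ has a component $D$ such that $F'=F\cap D$ has measure at least $\theta'$. Let $O$ be the component of $\{u<1/2\}$ that contains $K$. Let $E$ be the component of $X\setminus O$ that contains $D$. Then $E$ is closed and connected, and $\Omega=X\setminus E$ is open and connected.

Consider \eqref{H} with $\partial=E$ and with the measure $\mu|_K$. The function $(1-2u)1_O$ shows that its optimal constant is at least $\frac12\mu(K)^{1/q}c^{-1/p}$. By Theorem \ref{T1} there are $x\in\Omega$ and $t>0$ such that $m=\mu(K\cap\{G_x>t\})$ satisfies
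$$t^{1/p'}m^{1/q}\ge(4C)^{-1}\mu(K)^{1/q}c^{-1/p}.$$
Since $m\le\mu(K)$, we also have $t^{1-p}\le(4C)^pc$.

(b) For $y\in E$, put $V_y=U_{xy}-\min_{\overline\Omega}U_{xy}$. In $\Omega$ the functions $V_y$ and $G_x$ satisfy the same equation, and $V_y\ge0=G_x$ on the boundary of $\Omega$. By the comparison principle, $V_y\ge G_x$ in $\Omega$. Hence $\mu\{V_y\ge t\}\ge m$.

Suppose that $\mu\{V_y\le t/2\}\ge\mu(F')/(10n)$ for some $y\in E$. Then \eqref{min}, the two bounds in (a), and $c\le2^p$ give
$$2B^\circ_*\ge(t/2)^{1/p'}\Big(m\wedge\frac{\theta'}{10n}\Big)^{1/q}\ge\frac1{16C}\Big(\alpha\wedge\frac{\theta'}{10n}\Big)^{1/q}.$$
This is (i).

(c) Otherwise $\mu\{V_y\le t/2\}<\mu(F')/(10n)$ for every $y\in E$. The set $\{V_y<t/4\}$ is open and connected, contains $y$, and meets $\overline\Omega$. So the sets $Z_y=\Omega\cup\{V_y<t/4\}$ are connected, contain $K$, and cover $X$.

Apply Lemma \ref{L3} with $P$ a point of $K$ and with the normalized restriction of $\mu$ to $F'$. We obtain points $y_1,\dots,y_n$. Put
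$$\chi_i=\min\{1,\ (4V_{y_i}/t-1)_+\},\qquad v=\min\{g1_D,\ \chi_1,\dots,\chi_n\}.$$
By \eqref{F}, $\E(\chi_i)\le(t/4)^{1-p}$. Therefore
$$\E(v)\le\big(2^p+n\,4^{p-1}(4C)^p\big)c=:C_0c .$$
The function $v$ vanishes on every $Z_{y_i}$, and equals $1$ on at least $9/10$ of the measure of $F'$. Each component of $\{v>0\}$ carries at most half of that measure. So the components can be divided into two groups, each carrying at least $\mu(F')/5$ of the set $F'\cap\{v=1\}$. The restrictions of $v$ to the two groups give (ii).
\end{proof}

\begin{lemma}\label{M4}
There is $\eta\in(0,1)$, depending only on $p$ and $C_0$, with the following property. In case {\rm(ii)}, for $i=1$ or $i=2$ there is $0\le\tilde u\le1$ such that $\tilde u=0$ on $K$, $\tilde u=1$ on $F\cap\{v_i=1\}$, and $\E(\tilde u)\le(1-\eta)c$.
\end{lemma}

\begin{proof}
Let $v=v_1-v_2$ and $0<s<1$. The quantity $|a+z|^p+|a-z|^p-2|a|^p$ is at most $2|z|^p$ for $p\le2$, and at most $c_p(|a|^{p-2}z^2+|z|^p)$ for $p>2$. By H\"older's inequality,
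$$\E(u+sv)+\E(u-sv)\le2c\,(1+C's^{p\wedge2}),\qquad C'=C'(p,C_0).$$
Both functions $u\pm sv$ vanish on $K$. One equals $1+s$ on $F\cap\{v_1=1\}$, and the other on $F\cap\{v_2=1\}$. Take the one with the smaller energy, divide it by $1+s$, and truncate it to $[0,1]$. For small $s$ we have $(1+C's^{p\wedge2})(1+s)^{-p}<1$.
\end{proof}

\begin{theorem}\label{T2}
Let $1<p<q<\infty$, and let $X$ be a network drawn on $\Sigma$. For every finite measure $\mu\neq0$, the optimal constant in \eqref{HM} satisfies
$$B^\circ_*\le A^\circ\le C^\circ B^\circ_*,$$
where $C^\circ$ depends only on $p$, $q$ and $\Sigma$.
\end{theorem}

\begin{proof}
We may assume $S^\circ>0$. Choose $K_0$, $F_0$ and $u$ attaining at least half of $S^\circ$. Normalize so that $\mu(K_0)\w\mu(F_0)=\E(u)=1$, where $\wedge$ denotes the minimum; then $S^\circ\le2$. By Lemma \ref{M1} it is enough to bound $B^\circ_*$ from below.

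(a) Apply Lemma \ref{M2} to $(1-2u)_+$ and $K_0$, and let $K$ be the closure of the resulting component. Then $K$ is connected, $\mu(K)\ge\alpha$ for a constant $\alpha>0$, and $u\le1/2$ on $K$. The function $u_0=(2u-1)_+$ is $0$ on $K$ and $1$ on $F_0$, and $\E(u_0)\le2^p$. Let $\alpha'$ be obtained from $\alpha$ as in Lemma \ref{M2}. Fix an integer $k$ so large that $c=4^p(1-\eta)^k$ satisfies
\begin{equation}\label{k}
c\le2^p,\qquad2(C_0c)^\kappa<\alpha'/5 .
\end{equation}

(b) Apply Lemmas \ref{M3} and \ref{M4} $k$ times, keeping $K$ fixed. If (i) occurs at some stage, we are done. Otherwise we obtain a compact set $F_k$ and a function $u_k$ with
$$u_k|_K=0,\qquad u_k|_{F_k}=1,\qquad\E(u_k)\le2^p(1-\eta)^k,\qquad\mu(F_k)\ge\theta_k.$$
Here $\theta_k>0$ depends only on $p$, $q$ and $h$.

(c) Now exchange the two sides. Apply Lemma \ref{M2} to $(2u_k-1)_+$ and $F_k$. This gives a connected compact set $K^*$ with $\mu(K^*)\ge\theta_k'$, on which $u_k\ge1/2$. The function $(1-2u_k)_+$ is $0$ on $K^*$ and $1$ on $K$, and its energy is at most $c$.

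Apply Lemma \ref{M3} with $K^*$ and $K$ in place of $K$ and $F$. In case (ii), the function $v_1$ would be $1$ and $0$ on two compact sets of measure at least $\alpha'/5$ each. Then $\alpha'/5\le S^\circ(C_0c)^\kappa$, contrary to \eqref{k}. So (i) holds, and $B^\circ_*\ge\beta(\theta_k',\alpha)$.
\end{proof}

\section{Beyond dimension two}

In this section $X$ is an arbitrary network, and we return to \eqref{H}. An upper bound of the same shape as \eqref{B} is still available, but with the two variables of the Green function exchanged. Put
$$B^*=\sup_{y,\ t>0}\ t^{1/p'}\,\mu\{x:G_x(y)>t\}^{1/q}.$$

\begin{proposition}\label{P}
For $1<p<q<\infty$ and every network, $B_*\le A\le C_{p,q}B^*$.
\end{proposition}

\begin{proof}
Let $K$ and $u$ be as in the definition of $S$. We may assume $\mu(K)>0$ and $B^*<\infty$. Define $t_0$ by $t_0^{1/p'}=B^*\mu(K)^{-1/q}$. Let $I_{-1}=[0,t_0]$, and $I_k=(2^kt_0,2^{k+1}t_0]$ for $k\ge0$. Put
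$$\Theta_k(y)=\int_K|\nabla G_x(y)|^{p-1}\,1_{\{G_x(y)\in I_k\}}\dd\mu(x).$$
Integrating \eqref{G} over $x\in K$, with $\varphi=u$, gives
$$\mu(K)\le\E(u)^{1/p}\sum_{k\ge-1}\|\Theta_k\|_{L^{p'}(\nu)}.$$
For $k\ge0$ and fixed $y$, the set of $x$ with $G_x(y)\in I_k$ has measure at most $2^{-kq/p'}\mu(K)$. By H\"older's inequality in $x$ and \eqref{F},
$$\|\Theta_k\|_{L^{p'}(\nu)}^{p'}\le\big(2^{-kq/p'}\mu(K)\big)^{p'-1}\,2^kt_0\,\mu(K)=2^{-k(\kappa-1)}\,t_0\,\mu(K)^{p'}.$$
In the same way, $\|\Theta_{-1}\|_{L^{p'}(\nu)}^{p'}\le t_0\,\mu(K)^{p'}$. Summing gives $\mu(K)^{1/q}\le C_{p,q}B^*\E(u)^{1/p}$, and Lemma \ref{L1} applies.
\end{proof}

For $p=2$ the Green function is symmetric, so $B^*=B_*$, and we recover a network version of Carron's theorem \cite{Ca}. For $p\ne2$ the asymmetry can be made to accumulate. We build a ladder whose conductance increases upward, but in which the current from any single pole drifts downward.

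\begin{theorem}\label{T3}
For every $p\in(1,\infty)$ with $p\ne2$, there is $q_0>p$ with the following property. For each $q\in[p,q_0)$, the ratio $A/B_*$ is unbounded over networks with one grounded vertex.
\end{theorem}

\begin{proof}
(a) {\it The network.} Let $\lambda=2^{|p-2|/2}>1$. Let $m$ be a large integer, to be fixed in terms of $p$, and let $R\to\infty$. There is a finite group $\Gamma$ of order $N\le e^{C_1R}$, with $C_1=C_1(m)$, containing elements $s_{ik}$ $(1\le i,k\le m)$ that satisfy no nontrivial relation of length at most $4R+8$. Following Margulis \cite{Mg}, one reduces a free subgroup of $SL_2(\mathbb Z)$ modulo a suitable prime.

Let $J$ be an integer, chosen in (c). The vertices are {\it hubs} $(j,\gamma)$ with $0\le j\le J$, and {\it ports} $(j,\gamma,i)$ with $1\le j\le J$. Here $\gamma\in\Gamma$, $1\le i\le m$, and $j$ is called the level.

If $p<2$, the port $(j,\gamma,i)$ has
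\begin{itemize}
\item one {\it strong} edge, of weight $\lambda^j$, to the hub $(j,\gamma)$;
\item $m$ {\it weak} edges, of weight $\lambda^j/m$ each, to the hubs $(j-1,\gamma s_{ik})$, $1\le k\le m$.
\end{itemize}
If $p>2$, exchange the levels $j$ and $j-1$ of these hubs. A cycle yields a nontrivial relation that is no longer than the cycle, so all cycles are longer than $4R+8$.

Ground the hubs of level $0$. Attach to each hub of level $J$ a pendant edge of weight $1$, called a {\it drain}, and ground its far end. Merging the grounded vertices into one does not affect $A$ or $B_*$, and we keep them apart in the argument. Let $\mu$ be counting measure on the hubs of level $J$. Testing with the function that equals $1$ at all ungrounded vertices gives
\begin{equation}\label{Alow}
A^p\ge\frac{N^{p/q}}{(1+\lambda m)N}.
\end{equation}

(b) {\it The current from one pole.} Fix a pole $x$ that is not interior to a drain. Follow all non-backtracking paths from $x$ until they reach a grounded vertex or their $R$th hub. They form a tree. Ground its leaves, and let $g$ be its Green function with pole $x$.

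The unit current $w|\nabla g|^{p-1}$ flows away from $x$. It defines a random path from $x$ to a leaf: at each vertex, the next edge is chosen with probability proportional to its current. The current in an outward edge $e$ is $C(e)$ times the value of $g^{p-1}$ at its tail. Here $C(e)=w_e$ if the head of $e$ is a leaf. Otherwise, with $s=1/(p-1)$,
$$C(e)^{-s}=w_e^{-s}+\Big(\sum_{e'\text{ following }e}C(e')\Big)^{-s}.$$
As $m\to\infty$, uniformly in $R$, $J$ and $x$, we have
\begin{equation}\label{C}
\frac{C(e)}{w_e}\longrightarrow
\begin{cases}1&\text{if $e$ enters a hub},\\
1&\text{if $e$ is weak and enters a port},\\
2^{1-p}&\text{if $e$ is strong and enters a port}.\end{cases}
\end{equation}
To see this, induct from the leaves. Suppose the ratio is at least $1/2$ for all later edges that enter hubs. Then it is at least some $c_p>0$ for all later edges that enter ports. A hub of level $j\ge1$ is joined to the ports of level $j$ by edges of total weight $m\lambda^j$. So its outgoing edges have $\sum C(e')\ge c_p(m-1)\lambda^j$, while the incoming edge has weight at most $\lambda^{j+1}$. This closes the induction and gives the first line of \eqref{C}. The other two lines then follow from the recursion.

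(c) {\it The drift.} If the path enters a port by its strong edge, it changes level. If it enters by a weak edge, it changes level with probability $1/2+o(1)$.

Consider the path at a hub of level $j$, with $0<j<J$, that is not a leaf. Let $\pi_-$ and $\pi_+$ be the conditional probabilities that the next hub is one level lower and one level higher. By \eqref{C}, the ratio $\pi_+/\pi_-$ tends to $(\lambda/2)/2^{1-p}$ if $p<2$, and to $\lambda2^{1-p}/(1/2)$ if $p>2$. In both cases the limit is $\lambda2^{-|p-2|}=1/\lambda$. Also, $\pi_-$ is bounded below by a positive constant depending on $p$. At level $J$ the same lower bound holds, and $\pi_+=0$. There the drain is taken with probability at most $\lambda^{-J}$ if $m$ is large.

Put $\rho=\sqrt\lambda$. In one step from hub to hub, the expectation of $\rho^{\text{level}}$ is multiplied by at most
$$1-(\rho-1)\,(\pi_-/\rho-\pi_+).$$
Fix $m$ so large that this is always at most some $\beta<1$. The path then reaches its $R$th hub with probability at most $\rho^J\beta^{R-1}$. It ends in a drain with probability at most $R\lambda^{-J}$.

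Take $J=\lfloor aR\rfloor$, where $a>0$ is so small that $(\rho\lambda)^J\beta^{R-1}\le1$ for all large $R$. Then the current of $g$ into level $0$ is at least $1-(R+1)\lambda^{-J}$.

(d) {\it Conclusion.} By the comparison principle, $G_x\ge g$ on the tree. So the current of $G_x$ into level $0$ is at least that of $g$. The total current is $1$, and the current through the drains is $\int G_x^{p-1}\dd\mu$. Hence
\begin{equation}\label{Kato}
\int G_x^{p-1}\dd\mu\le(R+1)\lambda^{-J}.
\end{equation}
Now let $x$ be interior to the drain at a hub $y$. Off that drain, $G_x$ is a multiple of $G_y$. By \eqref{Kato}, for large $R$ at least half of the current of $G_y$ avoids that drain. So $G_x^{p-1}\le2G_y^{p-1}$ off the drain, and \eqref{Kato} holds for $x$ with an extra factor $2$.

Since $\mu$ takes integer values, $\mu\{G_x>t\}^{p/q}\le\mu\{G_x>t\}$. Chebyshev's inequality therefore gives $B_*^p\le2(R+1)\lambda^{-J}$. Together with \eqref{Alow},
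$$\Big(\frac A{B_*}\Big)^p\ge\frac{\lambda^{aR-1}\,e^{-C_1R(1-p/q)}}{2(1+\lambda m)(R+1)} .$$
This tends to infinity whenever $1-p/q<(a\log\lambda)/C_1$.
\end{proof}

Theorem \ref{T3} also shows that, for $p\ne2$ and $q$ near $p$, the constant in Theorem \ref{T1} must depend on the topology.

Several questions remain. The constants $C$ and $C^\circ$ are far from optimal, and on an interval those of \cite{Ch} are much better. Theorem \ref{T2} is proved for networks only. I do not know whether Theorem \ref{T1} holds uniformly for planar domains with arbitrarily many holes, or whether Theorem \ref{T3} extends to all $q>p$.

\end{document}
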